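# A short proof of Pullman's conjecture for random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patel and Yıldız proved that, for fixed odd $d$, with high probability every orientation of a random $d$-regular graph decomposes into $\frac12\sum_v|d^+(v)-d^-(v)|$ directed paths. We give a short proof whose only outside ingredient is the configuration model. The proof also lowers their girth condition from $200d^2$ to $50d\ln d$. A small further argument lowers it to $23$ for regular graphs.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Paths and cycles in a digraph are directed and do not repeat vertices. Every partition of the arcs of a digraph $D$ into paths uses at least

$$\operatorname{ex}(D)=\frac12\sum_v|d^+(v)-d^-(v)|=\sum_v\max\{d^+(v)-d^-(v),0\}$$

paths, as observed by Alspach and Pullman [2]. The digraph is *consistent* if this bound is attained. A graph is *strongly consistent* if all its orientations are consistent. Pullman conjectured (see [10]) that every regular graph of odd degree is strongly consistent.

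### Known results

Reid and Wayland [10] proved the conjecture for cubic graphs. The case of complete graphs was conjectured by Alspach, Mason and Pullman [1]. It was proved for large order by Girão, Granet, Kühn, Lo and Osthus [6], building on work of Lo, Patel, Skokan and Talbot [8]. The main theorem of Patel and Yıldız [9] is the following.

**Theorem 1 (Patel–Yıldız).** *For each fixed odd $d$, a uniformly random $d$-regular graph on $n$ vertices is strongly consistent with probability tending to $1$ as $n\to\infty$ through the even integers.*

They also proved that a digraph is consistent if all in- and outdegrees are at most $\Delta$, no vertex has $d^+(v)=d^-(v)$, and no cycle is shorter than $200\Delta^2$. In particular, Pullman's conjecture holds for $d$-regular graphs of girth at least $200d^2$.

To my knowledge, theirs is the only previous proof of Theorem 1. It has three stages.

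1. An extremal family of cycles is absorbed into paths, using Hall's theorem and an independent-transversal lemma derived from the local lemma.
2. The absorption is extended to digraphs with a sparse set of vertices satisfying $d^+=d^-$.
3. Short cycles are destroyed by deleting paths with well-separated ends. These paths are found by an expansion lemma and a two-phase selection.

### What is new

We deduce Theorem 1 from the following statement, which we prove directly.

**Theorem 2.** *Let $\Delta\ge2$ and $L\ge50\Delta\ln\Delta$ be integers, and call a cycle* short *if its length is less than $L$. Let $D$ be a digraph in which $d^+(v)\ne d^-(v)$ and $d^+(v),d^-(v)\le\Delta$ for every vertex $v$. If no path with at most $L$ vertices meets two different short cycles, then $D$ is consistent.*

When there are no short cycles, this improves the bound $200\Delta^2$ of [9] to $50\Delta\ln\Delta$.

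The proof uses none of the three stages above. At each vertex we pair entering arcs with leaving arcs at random, and we show that with positive probability all the resulting trails are paths. Each short cycle is handled by fixing the pairing at two of its vertices. Sections 2 and 3 contain the complete proof of Theorem 1, including the form of the local lemma that we need.

Section 4 is not needed for Theorem 1. It shows that for regular graphs the girth need not grow with the degree.

**Theorem 3.** *For odd $d\ge5$, every $d$-regular graph of girth at least $23$ is strongly consistent.*

Together with [10] and the trivial case $d=1$, this proves Pullman's conjecture for all graphs of girth at least $23$. Patel and Yıldız asked whether constant girth suffices in their theorem on digraphs. Theorem 3 concerns regular graphs and undirected girth, so it does not settle that question in general.

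### Credit for the method

Pairing edges at vertices to form trails is classical. Lin and Yang [7] recently combined random pairings with the local lemma, using essentially the same bad events as ours, to decompose undirected random graphs into paths. Their estimates rely on spectral expansion and on degrees much larger than $\log n$. Here the degree is fixed and the orientation is arbitrary. What makes the method work in this setting is Lemma 5, which compares a forward and a backward random walk.

The induction in Lemma 4 is a standard variant of the proof of the Lovász local lemma [5]; compare Bernshteyn [3] and Wanless and Wood [11]. As in [9], the random graph enters through the fact that its short cycles are far apart.

## 2. Proof of Theorem 2

A *pairing* at a vertex $v$ is a matching of size $\min\{d^+(v),d^-(v)\}$ between the arcs entering $v$ and the arcs leaving $v$. Put

$$m(v)=\max\{d^+(v),d^-(v)\}.$$

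In a uniformly random pairing at $v$, a given entering arc is paired with a given leaving arc with probability $1/m(v)$.

Suppose a pairing has been chosen at every vertex. A cycle $C$ is *joined* at a vertex $v\in C$ if its two arcs at $v$ are paired with each other. It is *bad* if it is joined at all its vertices with at most one exception. Whether $C$ is bad depends only on the pairings at the vertices of $C$. We write $|C|$ for the length of $C$.

**Lemma 4.** *Choose pairings at the vertices of a digraph $D$ independently, with any distributions. Suppose that, for some $\theta\in(0,1)$,*

$$\sum_{C\ni v}\Pr(C\text{ is bad})\,\theta^{-|C|}\le1-\theta\qquad\text{for every vertex }v. \tag{1}$$

*Then $D$ is consistent.*

*Proof.* Following the pairs partitions the arcs into open and closed trails. The first arcs of the open trails are exactly the arcs that are unpaired at their tails, so there are $\operatorname{ex}(D)$ open trails. If a trail returns to a vertex, as every closed trail does, then a shortest segment of it between two visits to the same vertex is a bad cycle. So it suffices to show that with positive probability no cycle is bad.

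For $U\subseteq V(D)$, let $f(U)$ be the probability that no cycle inside $U$ is bad. We show by induction on $|U|$ that

$$f(U)\ge\theta f(U-v)\qquad\text{for all }v\in U.$$

This gives $f(V(D))\ge\theta^{|V(D)|}>0$, as required.

Suppose that $U$ contains a bad cycle and $U-v$ does not. Then, for some cycle $C$ inside $U$ through $v$, the cycle $C$ is bad and $U\setminus V(C)$ contains no bad cycle. For each fixed $C$ these two events are independent. Also $f(U\setminus V(C))\le\theta^{-|C|}f(U-v)$, by $|C|-1$ applications of the induction hypothesis. Summing over these cycles and using (1),

$$f(U-v)-f(U)\le\sum_C\Pr(C\text{ is bad})\,f(U\setminus V(C))\le(1-\theta)f(U-v).$$

This completes the induction. ∎

Define the *weight* of a cycle by

$$w(C)=\prod_{u\in C}\frac1{\sqrt{d^+(u)\,d^-(u)}}.$$

**Lemma 5.** *In any digraph, $\sum_{C\ni v}w(C)\le1$ for every vertex $v$.*

*Proof.* Walk from $v$, always along a uniformly random leaving arc, and stop on returning to $v$ or on reaching a sink. The walk traces a given cycle $C\ni v$ with probability $\prod_{u\in C}1/d^+(u)$, and these events are disjoint. The same reasoning applies to a walk that follows arcs backwards. Hence

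$$\sum_{C\ni v}\prod_{u\in C}\frac1{d^+(u)}\le1\qquad\text{and}\qquad\sum_{C\ni v}\prod_{u\in C}\frac1{d^-(u)}\le1.$$

Now apply the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 2.* Put $\theta=1-\frac1{4\Delta}$. Our choice of $L$ ensures that

$$L\Delta^3\theta^L\le1-\theta. \tag{2}$$

This is clear for large $L$, which is all that Theorem 1 needs. For the stated bound, note that $xe^{-x/(4\Delta)}$ decreases for $x\ge4\Delta$, so $4\Delta^4L\theta^L\le200\,\Delta^{-15/2}\ln\Delta<1$.

Let $u$ be a vertex on a cycle. Since $d^+(u)$ and $d^-(u)$ are distinct positive integers, we have $m(u)\ge2$ and

$$d^+(u)d^-(u)\le m(u)(m(u)-1)\le\Big(1-\frac1\Delta\Big)m(u)^2\le\theta^4m(u)^2.$$

Therefore every cycle $C$ satisfies

$$\prod_{u\in C}\frac1{m(u)}\le\theta^{2|C|}\,w(C). \tag{3}$$

The short cycles are vertex-disjoint, by the hypothesis applied to one-vertex paths. *Mark* two vertices on each short cycle. At each marked vertex $u$, fix a pairing in which the short cycle through $u$ is not joined; this is possible because $m(u)\ge2$. At all other vertices choose the pairings uniformly and independently. Then no short cycle is ever bad.

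Let $C$ be any other cycle, and write $|C|=tL$ with $t\ge1$ real. Any $L$ consecutive vertices of $C$ meet at most one short cycle, so they include at most two marked vertices. By averaging, $C$ has at most $2t$ marked vertices.

To bound the probability that $C$ is bad, sum over the $tL$ choices of the exceptional vertex. The exceptional vertex and the marked vertices each contribute a factor of at most $1\le\Delta/m(u)$. Every other vertex $u$ of $C$ contributes $1/m(u)$. By (3) and the inequalities $tL\le L^t$ and $2t+1\le3t$,

$$\Pr(C\text{ is bad})\le tL\,\Delta^{2t+1}\prod_{u\in C}\frac1{m(u)}\le\big(L\Delta^3\theta^{2L}\big)^t\,w(C).$$

Since $t\ge1$, inequality (2) now gives

$$\Pr(C\text{ is bad})\,\theta^{-|C|}\le\big(L\Delta^3\theta^{L}\big)^t\,w(C)\le(1-\theta)\,w(C).$$

Summing over the cycles through a vertex and applying Lemma 5 gives (1). By Lemma 4, $D$ is consistent. ∎

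## 3. Proof of Theorem 1

The case $d=1$ is trivial. Let $d\ge3$ be odd, and put $\Delta=d$ and $L=\lceil50d\ln d\rceil$. Consider the following property of a $d$-regular graph $G$.

> $(*)$ No subgraph of $G$ on at most $3L$ vertices has more edges than vertices.

Suppose $G$ satisfies $(*)$, and let $D$ be any orientation of $G$. Since $d$ is odd, $d^+(v)\ne d^-(v)$ for every $v$. If a path with at most $L$ vertices met two different short cycles, then the path and the two cycles would form a connected subgraph of $G$ on at most $3L$ vertices. A connected graph with two different cycles has more edges than vertices, which contradicts $(*)$. So Theorem 2 applies to every orientation, and $G$ is strongly consistent.

It is a standard fact that a random $d$-regular graph satisfies $(*)$ with high probability. We recall the argument. In the configuration model [4], each vertex has $d$ half-edges, and the $dn$ half-edges are matched uniformly at random. For fixed $d$, the resulting multigraph is simple with probability bounded away from zero as $n\to\infty$. Conditioned on being simple, it is a uniformly random $d$-regular graph.

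In this model, the expected number of copies of a fixed graph with $a$ vertices and $b>a$ edges is at most

$$\frac{n^a\,d^{2b}}{(dn-1)(dn-3)\cdots(dn-2b+1)}=O(1/n).$$

There are finitely many graphs on at most $3L$ vertices. Hence a uniformly random $d$-regular graph satisfies $(*)$, and so is strongly consistent, with probability $1-O_d(1/n)$. ∎

## 4. Constant girth: proof of Theorem 3

Put $k=11$. Let $D$ be an orientation of a $d$-regular graph of girth at least $2k+1$, where $d\ge5$ is odd. Choose all pairings uniformly and independently. Put

$$p=\frac2{d+1},\qquad\rho=\frac d{d+1}.$$

Every vertex $u$ on a cycle satisfies $(d+1)/2\le m(u)\le d-1$ and $\sqrt{d^+(u)d^-(u)}\le d/2$. Therefore

$$\frac1{m(u)}\le\frac{\rho}{\sqrt{d^+(u)d^-(u)}},\qquad\frac1{m(u)}\le\sqrt{\frac p{d^+(u)}},\qquad\frac1{m(u)}\le\sqrt{\frac p{d^-(u)}}. \tag{4}$$

We repeat the proof of Lemma 5, but stop both walks $k$ steps early. Fix a vertex $v$ and a length $\ell\ge2k+1$. For a cycle $C=v_0v_1\dots v_\ell$ with $v_0=v_\ell=v$, put

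$$a(C)=\prod_{i=0}^{\ell-k-1}\frac1{d^+(v_i)},\qquad b(C)=\prod_{i=k+1}^{\ell}\frac1{d^-(v_i)}.$$

These are the probabilities that the forward and the backward walk from $v$ follow $C$ for $\ell-k$ steps. By the girth condition, two vertices are joined by at most one path of length $k$. So $C$ is determined by its first $\ell-k$ arcs, and also by its last $\ell-k$ arcs. Summing over the cycles of length $\ell$ through $v$, we get $\sum a(C)\le1$ and $\sum b(C)\le1$, and hence $\sum\sqrt{a(C)b(C)}\le1$.

Exactly $\ell-2k$ vertices of $C$ occur in both products, namely $v$ and those $v_i$ with $k<i<\ell-k$. Each of the other $2k$ vertices occurs in exactly one. By (4),

$$\Pr(C\text{ is bad})\le\ell(d-1)\prod_{u\in C}\frac1{m(u)}\le\ell(d-1)\,p^k\rho^{\ell-2k}\sqrt{a(C)b(C)}.$$

Now take $\varepsilon=1/(2d+2)$ and $\theta=1-\varepsilon$, so that $\rho\le\theta^2$. For $\ell=2k+j$ we have $\rho^{j}\theta^{-\ell}\le\rho^{-k}\theta^j$. Since $p/\rho=2/d$, it follows that

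$$
\begin{aligned}
\sum_{C\ni v}\Pr(C\text{ is bad})\,\theta^{-|C|}
&\le(d-1)\Big(\frac2d\Big)^k\sum_{j\ge1}(2k+j)\theta^j\\
&\le(d-1)\Big(\frac2d\Big)^k\Big(\frac{2k}\varepsilon+\frac1{\varepsilon^2}\Big)=\varepsilon\,h(d),
\end{aligned}
$$

where

$$h(d)=8(d-1)(d+1)^2(d+12)\,(2/d)^{11}.$$

The function $h$ decreases for $d\ge5$, because $(d-1)/d^2$, $(d+1)/d$ and $(d+12)/d$ all do. Also $h(5)=19584\cdot(2/5)^{11}<0.83$. Thus (1) holds, and $D$ is consistent by Lemma 4. ∎

## References

[1] B. Alspach, D. W. Mason and N. J. Pullman, Path numbers of tournaments, *J. Combin. Theory Ser. B* 20 (1976), 222–228.

[2] B. Alspach and N. J. Pullman, Path decompositions of digraphs, *Bull. Austral. Math. Soc.* 10 (1974), 421–427.

[3] A. Bernshteyn, The Local Cut Lemma, arXiv:1601.05481.

[4] B. Bollobás, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, *European J. Combin.* 1 (1980), 311–316.

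[5] P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, North-Holland, 1975, 609–627.

[6] A. Girão, B. Granet, D. Kühn, A. Lo and D. Osthus, Path decompositions of tournaments, *Proc. London Math. Soc.* (2023), doi:10.1112/plms.12480.

[7] J. Lin and H. Yang, Optimal path decompositions of sparse random graphs, arXiv:2610.37173 (2026).

[8] A. Lo, V. Patel, J. Skokan and J. Talbot, Decomposing tournaments into paths, *Proc. London Math. Soc.* 121 (2020), 426–461.

[9] V. Patel and M. A. Yıldız, Path decompositions of oriented graphs, *European J. Combin.* 134 (2026), 104346; arXiv:2411.06982.

[10] K. B. Reid and K. Wayland, Minimum path decompositions of oriented cubic graphs, *J. Graph Theory* 11 (1987), 113–118.

[11] I. M. Wanless and D. R. Wood, A general framework for hypergraph colouring, arXiv:2008.00775.
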